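# A short proof of Serrin rigidity on weighted manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the rigidity theorem of Accornero and Ciraolo for Serrin's problem on weighted Riemannian manifolds. It uses Bochner's formula, the divergence of one explicit vector field, and the fact that a continuous function which is constant along rays from the origin is constant. The same vector field proves their second theorem, on singular cones, with one hypothesis removed.

## 1. Introduction

Let $(M,g)$ be an $n$-dimensional Riemannian manifold, $f\in C^2(M)$, and $d\mu=e^{-f}dV_g$. Write
$$
\operatorname{div}_fZ=\operatorname{div}Z-\langle\nabla f,Z\rangle,\qquad Lw=\operatorname{div}_f\nabla w,\qquad 
\operatorname{Ric}_f^N=\operatorname{Ric}+\nabla^2f-\frac{df\otimes df}{N-n},
$$
where the last term is omitted for $N=\infty$. Serrin's problem is
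$$
Lu=-1\ \text{ in }\Omega,\qquad u=0,\quad |\nabla u|=c\ \text{ on }\partial\Omega, \tag{1}
$$
with $c>0$ constant. On a $C^1$ boundary these are the usual conditions $u=0$, $\partial_\nu u=-c$.

**Theorem 1** (Accornero–Ciraolo [1, Theorem 1.1]). *Let $\Omega\subset M$ be a connected open set with compact closure, and let $u\in C^3(\Omega)\cap C^1(\overline\Omega)$ solve (1). Let $\beta\in(0,1]$, and put $N_\beta=n/\beta$ if $\beta<1$ and $N_1=\infty$. Assume that in $\Omega$:*

*(i) some $V\in C^2(\Omega)\cap C^1(\overline\Omega)$ satisfies $LV=1$ and $\nabla^2V\le\frac\beta n g$;*

*(ii) $\operatorname{Ric}_f^N\ge0$ for some $N\in[n,N_\beta]$;*

*(iii) if $\beta=1$, then $\langle\nabla f,\nabla u\rangle\le0$.*

*Then $\beta=1$, $f$ is constant on $\Omega$, and $\Omega$ is a metric ball $B_R(p)$ isometric to a Euclidean ball. Moreover,*
$$u(x)=\frac{R^2-d(x,p)^2}{2n}.$$

As usual, $N=n$ in (ii) means that $f$ is constant and $\operatorname{Ric}\geq 0$. By monotonicity in $N$, (ii) is equivalent to $\operatorname{Ric}_f^{N_\beta}\ge0$, which is the hypothesis used in both proofs in [1]. The bound $N\ge n$ is left implicit there; the appendix shows that the statement is false without it. Compactness of $\overline\Omega$ is the standing assumption of [1] for this theorem. We do not need its assumption that $\partial\Omega$ is $C^1$.

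### Previous proofs

The Euclidean theorem is due to Serrin [9], and Weinberger [11] gave a short proof. The two proofs in [1] are the only complete proofs of Theorem 1 that I know. Each has four parts.

1. An energy identity and a Pohozaev identity are established.
2. These are combined either with a further integral identity and Young's inequality, or with a Bochner inequality, its equality cases and the strong maximum principle. This determines $\nabla^2u$.
3. An Obata-type lemma identifies the metric. Its proof takes an appendix and uses a lemma of Farina and Roncoroni [4], ODEs for the metric in polar coordinates, and an analysis of conjugate points and geodesic loops at the injectivity radius.
4. The weight is computed in polar coordinates. Two separate arguments on the sphere then exclude $\beta<1$ and show that $f$ is constant.

More recently, Andrade, Freitas and Sindeaux [2] proved a strict gradient estimate for the weighted torsion function. For smooth data, that estimate and the Pohozaev identity of [1] also exclude $\beta<1$. The estimate requires finite $N$, so it does not settle the case $\beta=1$.

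### What is new

We replace parts 1 and 2 by a single three-term vector field with nonnegative divergence. The case $\beta<1$ is then excluded by evaluating at one point, before anything is known about the shape of $\Omega$.

Part 3 and the rest of part 4 are replaced by one observation: after pulling back by the exponential map, the weight and the metric coefficients are all constant along rays. This determines both at once. No Obata-type theorem, injectivity radius, polar-coordinate computation or analysis on the sphere is needed.

Section 2 is the entire proof. Section 3 and the appendix are supplements.

Several ideas are borrowed.

- The function $P$ below is Weinberger's, and the vector field is of Rellich–Pohozaev type.
- In Euclidean space its integral gives an identity of Magnanini and Poggesi [8], extended to homogeneous weights in [2].
- Evaluation at a critical point is used in [2] to locate the centre of a Euclidean ball.
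- Exhaustion by level sets is as in [5].
- Rigidity for functions whose Hessian is proportional to $g$ is classical [10], as is the principle that a contracting homothety forces flatness [7, Chapter VI].

## 2. Proof of Theorem 1

We use the weighted Bochner formula, valid for $w\in C^3$:
$$
\tfrac12L|\nabla w|^2=|\nabla^2w|^2+\langle\nabla Lw,\nabla w\rangle+\operatorname{Ric}_f^\infty(\nabla w,\nabla w).
$$
Since $Lu<0$, the function $u$ has no local minimum in $\Omega$. Hence $u>0$ in $\Omega$. Put
$$
m=\frac n\beta,\qquad s=\langle\nabla f,\nabla u\rangle,\qquad T=\nabla^2u+\frac gm,\qquad P=\frac{|\nabla u|^2}2+\frac um,\qquad h=u+V.
$$
Then $\Delta u=s-1$, $dP=T(\nabla u,\cdot)$ and $Lh=0$.

**Step 1: Bochner's formula.** Since $|T|^2=|\nabla^2u|^2+\frac2m(s-1)+\frac n{m^2}$, we have
$$
LP=|T|^2+E,\qquad E:=\operatorname{Ric}_f^\infty(\nabla u,\nabla u)-\frac{2s}m+\frac{m-n}{m^2}. \tag{2}
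$$
Moreover $E\ge0$. For $m=n$ this is immediate from (ii) and (iii). For $m>n$ it follows from (ii) and
$$
E=\operatorname{Ric}_f^m(\nabla u,\nabla u)+\frac1{m-n}\Big(s-\frac{m-n}m\Big)^2. \tag{3}
$$

**Step 2: one vector field.** For small $\varepsilon>0$, set
$$
Z=(u-\varepsilon)\nabla(P-h)-\langle\nabla h,\nabla u\rangle\nabla u+\tfrac12\big(|\nabla u|^2+c^2\big)\nabla h .
$$
The weighted divergences of the three terms are, in order,
$$
\begin{aligned}
&(u-\varepsilon)LP+T(\nabla u,\nabla u)-\langle\nabla h,\nabla u\rangle,\\
&-\nabla^2h(\nabla u,\nabla u)-\nabla^2u(\nabla h,\nabla u)+\langle\nabla h,\nabla u\rangle,\\
&\nabla^2u(\nabla h,\nabla u).
\end{aligned}
$$
By (i), $T-\nabla^2h=g/m-\nabla^2V\ge0$. Adding the three lines therefore gives $\operatorname{div}_fZ\ge(u-\varepsilon)LP$.

As $\varepsilon\to0$, we have $|\nabla u|\to c$ uniformly on $\{u=\varepsilon\}$. So this level set is a regular hypersurface, with normal $\nu=-\nabla u/|\nabla u|$ pointing out of $\{u>\varepsilon\}$. Writing $dA$ for weighted area, the divergence theorem gives
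$$
\int_{\{u>\varepsilon\}}(u-\varepsilon)\big(|T|^2+E\big)\,d\mu\ \le\ \frac12\int_{\{u=\varepsilon\}}\big(c^2-|\nabla u|^2\big)\,\partial_\nu h\,dA. \tag{4}
$$
The areas of the level sets stay bounded, because $\int_{\{u=\varepsilon\}}|\nabla u|\,dA=\mu(\{u>\varepsilon\})$. Also $\nabla h$ is bounded. Thus the right side of (4) tends to $0$, and
$$
T=0,\qquad E=0\qquad\text{in }\Omega. \tag{5}
$$

**Step 3: one point.** Let $p\in\Omega$ be a maximum point of $u$. There $\nabla u=0$, so $0=E(p)=(m-n)/m^2$. Hence $m=n$, that is, $\beta=1$. Now $E$ is the sum of the nonnegative terms $\operatorname{Ric}_f^\infty(\nabla u,\nabla u)$ and $-2s/n$, so $s\equiv0$. The field $X=-n\nabla u$ therefore satisfies
$$
\nabla X=\mathrm{Id},\qquad Xf=0,\qquad X(p)=0 .
$$

**Step 4: constancy along rays.** Let $R=\sqrt{2n\,u(p)}$ and $B=\{v\in T_pM:|v|<R\}$. Consider a geodesic $\gamma(t)=\exp_p(tv)$. While it stays in $\Omega$, the field $X-t\dot\gamma$ is parallel along it and vanishes at $t=0$. Hence
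$$
X(\gamma(t))=t\dot\gamma(t),\qquad\text{and so}\qquad u(\gamma(t))=\frac{R^2-t^2|v|^2}{2n}. \tag{6}
$$
The sets $\{u\ge\varepsilon\}$ are compact subsets of $\Omega$. So (6) shows that $\Phi=\exp_p$ is defined on all of $B$ and is a proper map $B\to\Omega$. It also shows that $d\Phi$ sends the radial field $D=\sum v^i\partial_i$ to $X$, where the $v^i$ are orthonormal linear coordinates on $T_pM$.

Let $G=\Phi^*g$. From $\nabla X=\mathrm{Id}$ we get $\mathcal L_Xg=2g$, which pulls back to $\mathcal L_DG=2G$. Since $(\mathcal L_DG)_{ij}=DG_{ij}+2G_{ij}$ and $Xf=0$, we obtain
$$
DG_{ij}=0,\qquad D(f\circ\Phi)=0 .
$$
These functions are constant along rays and continuous at the origin. Therefore
$$G_{ij}\equiv\delta_{ij},\qquad f\circ\Phi\equiv f(p).$$

Thus $\Phi$ is a proper local isometry from the Euclidean ball $B$ to the connected manifold $\Omega$, hence a covering map. By (6), $\Phi^{-1}(p)=\{0\}$. So $\Phi$ is an isometry onto $\Omega$, and $f$ is constant on $\Omega$.

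Finally, a path from $p$ that leaves $\Omega$ has length at least $R$. Hence $d(p,\Phi(v))=|v|$ and $\Omega=B_R(p)$. The formula for $u$ is (6). ∎

## 3. The singular cone

The second theorem of [1] follows from the same computation. Its hypothesis $\nabla|\nabla u|^2\in L^2(\Omega,d\mu)$ is not needed.

**Theorem 2** (cf. [1, Theorem 1.2]). *Let $n\ge3$, $\alpha>0$, $m=n+\alpha$, and $1-\sqrt{(n-2)/(m-2)}\le\gamma<1$. On $M=\mathbb R^n\setminus\{0\}$ put*
$$
g=|x|^{-2\gamma}g_{\rm Eucl},\qquad r=\frac{|x|^{1-\gamma}}{1-\gamma},\qquad e^{-f}=r^\alpha .
$$
*Let $\Omega\subset M$ be bounded, open and connected, with compact boundary. Suppose $u\in C^3(\Omega)\cap C^1(\overline\Omega)$ solves (1), and $u$ and $|\nabla u|$ are bounded. Then $\Omega=\{r<R\}$ and $u=(R^2-r^2)/(2m)$ for some $R>0$.*

Closure and boundary are taken in $M$. The weak solutions on $C^{1,s}$ domains considered in [1] have this regularity by standard elliptic theory.

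*Proof.* We have $g=dr^2+(1-\gamma)^2r^2g_{S^{n-1}}$. The standard formulas for a cone give
$$
\operatorname{Ric}_f^m=\big[n-2-(m-2)(1-\gamma)^2\big]g_{S^{n-1}}\ge0 .
$$
They also give $Lr^{2-m}=0$, and show that $V=r^2/(2m)$ satisfies $\nabla^2V=g/m$ and $LV=1$.

For small $r_0$, the connected set $\{r\le r_0\}$ misses $\partial\Omega$. It lies in $\Omega$, since otherwise $\overline\Omega$ would be compact, contradicting Theorem 1 with $\beta=n/m<1$.

For $\delta>0$, the function $u+\delta r^{2-m}$ has no local minimum and tends to $+\infty$ at the vertex. Apply this on $\Omega$ and let $\delta\to0$. We get $u\ge0$, and hence $u>0$. The same argument on $\{r<r_0\}$ gives $u\ge\min_{\{r=r_0\}}u>0$ there. So, for small $\varepsilon$, the level sets $\{u=\varepsilon\}$ lie in $\{r>r_0\}$. Their areas stay bounded, as one sees by integrating $Lu=-1$ over $\{u>\varepsilon,\ r>r_0\}$.

Repeat Step 2 with $\chi Z$ in place of $Z$. Here $\chi=\chi_0(r/\delta)$ is a smooth nonnegative cutoff, equal to $0$ for $r\le\delta$ and to $1$ for $r\ge2\delta$. The only new term is $\int\langle Z,\nabla\chi\rangle\,d\mu$. The field $Z-(u-\varepsilon)\nabla P$ is bounded, so it contributes $O(\delta^{m-1})$. Since $P$ is bounded, the remaining contribution is
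$$
\int(u-\varepsilon)\langle\nabla P,\nabla\chi\rangle\,d\mu=-\int P\big(\langle\nabla u,\nabla\chi\rangle+(u-\varepsilon)L\chi\big)\,d\mu=O(\delta^{m-2}).
$$
Letting $\delta\to0$ proves (4), and hence (5).

By (3), $s=\alpha/m$. This says $\partial_ru=-r/m$, or $\langle\nabla h,\nabla V\rangle=0$. Differentiating, and using $\nabla^2h=T=0$ and $\nabla^2V=g/m$, gives $\nabla h=0$. Thus $u=(R^2-r^2)/(2m)$ for some $R>0$. Since $u>0$ in $\Omega$ and $u=0$ on $\partial\Omega$, the set $\Omega$ is open and closed in the connected set $\{r<R\}$, so the two coincide. ∎

## Appendix. The bound $N\ge n$ cannot be dropped

This appendix only justifies our reading of hypothesis (ii). It is not used above.

**Proposition 3.** *In Euclidean $\mathbb R^3$ there are a smooth nonconstant $f$ and a smooth bounded domain $\Omega$ such that (1) has a smooth solution, (i) holds with some $\beta<1$, and $\operatorname{Ric}_f^N>0$ on $\Omega$ for some $N\in(0,3)$.*

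*Proof.* Write $x=(t,y)\in\mathbb R\times\mathbb R^2$ and $\rho=|y|$. Let $B_a=\{|x|<a\}$. For positive parameters $k,\tau,\eta,\lambda$, put
$$
\psi=-e^{-k\rho^2},\qquad q=\rho\,\psi'(\rho),\qquad \phi=\psi+\tau(\eta e^{-t}-tq),\qquad f=\lambda\phi .
$$
An integration by parts in $\rho$ gives
$$
J(\eta):=\int_{B_1}t\,(x\cdot\nabla\phi)\,dx=\tau\Big(\frac{4\pi}3\int_0^1\rho q\,(1-4\rho^2)\sqrt{1-\rho^2}\,d\rho-\eta\int_{B_1}t^2e^{-t}dx\Big).
$$
The integral over $[0,1]$ is asymptotic to $1/k$ as $k\to\infty$. Fix $k$ so that it is positive. Then $J$ has a simple zero $\eta_0>0$, independent of $\tau$. We take $\eta$ near $\eta_0$.

*Curvature.* Fix $K>0$ such that $\nabla_y^2\psi+K\,d\psi\otimes d\psi>0$ for $|y|\le2$. This is possible because the eigenvalues are $\psi'/\rho>0$ and $\psi''+K\psi'^2$, and $\psi''(0)>0$.

Consider the matrix $\nabla^2\phi+K\,d\phi\otimes d\phi$ on $\overline B_2$ for small $\tau$. Its $yy$-block is uniformly positive, its mixed entries are $O(\tau)$, and its $tt$-entry is at least $\tau\eta e^{-t}$. It is therefore positive definite. With $N=3-\lambda/K$,
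$$
\operatorname{Ric}_f^N=\lambda\big(\nabla^2\phi+K\,d\phi\otimes d\phi\big)>0 .
$$

*Hypothesis (i).* Let $Y=(t+1/\tau,\,y)$. Then $Y\cdot\nabla\phi=-\eta e^{-t}+O(\tau)$ in $C^1(\overline B_2)$. Fix $\delta>0$ so small that
$$W_0=-\eta_0e^{-t}+\delta(2t^2-|y|^2)$$
has negative definite Hessian on $\overline B_2$. Note that $\Delta W_0=-\eta_0e^{-t}$.

Solve $LW=Y\cdot\nabla\phi$ in $B_2$ with $W=W_0$ on $\partial B_2$. By the Schauder estimates, $W\to W_0$ in $C^2(\overline B_2)$ as $(\lambda,\tau,\eta)\to(0,0,\eta_0)$. For parameters near this limit, $V=|Y|^2/6+\lambda W/3$ thus satisfies
$$LV=1,\qquad \nabla^2V=\tfrac13(g+\lambda\nabla^2W)\le\tfrac\beta3g$$
for some $\beta\in(0,1)$. Fix $\tau$ small enough for this and for the curvature bound.

*The domain.* We use a standard Lyapunov–Schmidt reduction, as in [3]. For a small axially symmetric $v\in C^{2,1/2}(S^2)$, let $\Omega_v$ be the domain bounded by the radial graph of $1+v$. Let $u$ solve $Lu=-1$ in $\Omega_v$ with zero boundary values. Define
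$$F(\lambda,\eta,v)=\partial_\nu u+\tfrac13\in C^{1,1/2}(S^2),$$
pulled back radially. This map is smooth, and $F(0,\eta,0)=0$, with $u=(1-|x|^2)/6$.

At that point $D_vF=(\Lambda-1)/3$, where the Dirichlet-to-Neumann map $\Lambda$ multiplies spherical harmonics of degree $\ell$ by $\ell$. Among axially symmetric functions, the kernel of $D_vF$ is spanned by $t$, and $D_vF$ is an isomorphism between the subspaces $L^2$-orthogonal to $t$. The implicit function theorem gives smooth $v(\lambda,\eta)\perp t$ and $b(\lambda,\eta)\in\mathbb R$, both zero at $\lambda=0$, such that
$$F(\lambda,\eta,v(\lambda,\eta))=b(\lambda,\eta)\,t .$$

Differentiate in $\lambda$ at $0$ and integrate against $t$. Let $\dot u$ solve $\Delta\dot u=-\frac13x\cdot\nabla\phi$ in $B_1$ with zero boundary values. Green's formula gives
$$
\frac{4\pi}3\,\partial_\lambda b(0,\eta)=\int_{S^2}t\,\partial_\nu\dot u=\int_{B_1}t\,\Delta\dot u=-\frac13J(\eta).
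$$
Since $\eta_0$ is a simple zero of $J$, the smooth function $b/\lambda$ vanishes along a curve $\eta(\lambda)\to\eta_0$. For small $\lambda>0$ this gives a solution of (1) with $c=1/3$ on a domain contained in $B_2$.

Finally, a $C^2$ solution of (1) on a $C^1$ domain, with smooth coefficients and $c>0$, is smooth up to the boundary, and the boundary is smooth [6]. ∎
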